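\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\man}{\mathcal{M}}
\newcommand{\m}{\mathbb{M}^2}
\newcommand{\hm}{\mathcal{M}(\kappa,\tau)}
\newcommand{\camb}{\overline{\nabla}}
\newcommand{\meta}[2]{\langle #1,#2\rangle}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Vb}{\overline{V}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\smallskip\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\title{Embeddedness of locally convex hypersurfaces\\ by vertical projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
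We give a simpler proof of the Hadamard-Stoker type theorem of Espinar and Rosenberg in
$\man^n\times\R$, where $\man^n$ is simply connected and $1/4$-pinched. We cut the
hypersurface along the set where it is vertical, and one shortest path argument shows
that the pieces are graphs. Properness of the immersion becomes a conclusion instead of a
hypothesis. The same lemma gives a short proof of their theorem on surfaces in
Hadamard-Killing submersions.
\end{abstract}

\section{Introduction}

By the theorems of Hadamard \cite{H} and Stoker \cite{S}, a complete surface of positive
curvature immersed in $\R^3$ is an embedded sphere or plane. There are analogues for
compact hypersurfaces of the space forms, due to do Carmo and Warner \cite{CW}, and of
Hadamard manifolds, due to Alexander \cite{A}. The complete case was treated in
$\mathbb{H}^2\times\R$ by Espinar, G\'alvez and Rosenberg \cite{EGR}, and in
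$\mathbb{H}^n\times\R$ by de Oliveira and Schweitzer \cite{OS}. De Lima \cite{L1}
considered products of $\R$ with $\s^n$ or with a Hadamard manifold, when $n\geq3$ and the
height has a critical point. See \cite{L2} for a survey.

Our purpose is to simplify the proof of the main theorem of Espinar and Rosenberg
\cite[Theorem 2.4]{ER}. In Section \ref{Sect:pinched} we obtain it in the following form.

\begin{quote}
{\bf Theorem \ref{Theo:main}:} {\it Let $\man^n$ be simply connected and $1/4$-pinched.
Every complete, connected, locally strictly convex hypersurface $\Sigma$ immersed in
$\man^n\times\R$ is properly embedded. Either $\Sigma$ is homeomorphic to $\s^n$, or it is
a vertical graph homeomorphic to $\R^n$ whose end is a top end or a bottom end.}
\end{quote}

The statement in \cite{ER} assumes that the immersion is proper, which implies that it is
complete. Simple connectivity is not written there, but it is used through Klingenberg's
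injectivity radius estimate, and the theorem is false without it (Remark \ref{Rem:lens}).

The proof in \cite{ER} takes the topology of $\Sigma$ from the Soul Theorem. It then
follows the horizontal slices of $\Sigma$ and rules out a first self-contact, by a lemma
which requires the slices to bound a continuous family of immersed compact domains. To
fill an immersed convex hypersurface by such a domain is a problem in itself; see
Eschenburg \cite{E}, and the recent use of his theorem by Ghomi \cite[Section 5]{G2}.

We project $\Sigma$ vertically instead. The set where the projection is singular cuts
$\Sigma$ into sheets, and {\it each sheet is already a domain immersed in $\man^n$ with
convex boundary}. So nothing has to be filled or deformed. Two points of a sheet with the
same projection would give a geodesic loop that is too long to be locally minimizing.
Neither the Soul Theorem nor the intrinsic curvature of $\Sigma$ is needed.

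Section \ref{Sect:Killing} applies the same lemma to the other embedding theorem of
\cite{ER} that is proved by slicing, \cite[Theorem 3.10]{ER}.

\begin{quote}
{\bf Theorem \ref{Theo:Killing}:} {\it A complete connected surface immersed in a
Hadamard-Killing submersion $\hm$, with principal curvatures greater than $|\tau|$ at each
point, is properly embedded and homeomorphic to $\s^2$ or $\R^2$. If its normal is nowhere
horizontal, it is a Killing graph over a convex domain.}
\end{quote}

This replaces the case analysis of vertical planes and points at infinity in \cite{ER},
together with the parts quoted there from Espinar and de Oliveira \cite{EO}. Section
\ref{Sect:Proof} contains a local computation.

Several ideas are borrowed. Playing Bonnet's bound against Klingenberg's is the idea of
\cite[Lemma 2.2]{ER}. Minimizing the length of the image of a path is the
Tietze-Nakajima argument, in the form given for maps by Bjorndahl and Karshon \cite{BK}.
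The gradient flow of the height is used in \cite{CL,L1}. In Euclidean space our sheets are
the components of the shadows studied in \cite{G1}, and the singularity along their
boundary is Whitney's fold. No result of these papers is used in the proofs.

\section{$1/4$-pinched manifolds}\label{Sect:pinched}

Manifolds and immersions are smooth, and $n\geq 2$.

\begin{definition}
A compact manifold $\man^n$ is $1/4$-pinched if the minimum $\kappa^-$ and the maximum
$\kappa^+$ of its sectional curvatures satisfy $0<\kappa^+<4\kappa^-$.
\end{definition}

We will use two classical facts about such a manifold.
\begin{itemize}
\item {\it Bonnet.} A geodesic longer than $\pi/\sqrt{\kappa^-}$ can be shortened by
arbitrarily small variations that fix its endpoints.
\item {\it Klingenberg} \cite{K1,K2}. If $\man^n$ is simply connected, its injectivity
radius is at least $\pi/\sqrt{\kappa^+}$. So every geodesic loop has length at least
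$2\pi/\sqrt{\kappa^+}$.
\end{itemize}

Until Lemma \ref{Lem:graph}, $\man^n$ may be any complete manifold. Let
$f=(\varphi,h):\Sigma\to\man^n\times\R$ be a connected immersed hypersurface with unit
normal $N$ and second fundamental form $II(X,Y)=\meta{\camb_XY}{N}$. It is {\it locally
strictly convex} if $II>0$ everywhere. It has a {\it top} ({\it bottom}) {\it end} if it is
noncompact and $h\to+\infty$ ($h\to-\infty$) along all divergent sequences. Put
$$\nu=\meta{N}{\partial_t},\qquad Z=\{\nu=0\}.$$
Away from $Z$, the projection $\varphi$ is a local diffeomorphism. If $c$ is a curve in
$\Sigma$ and $\gamma''$ is the covariant acceleration of $\gamma=\varphi\circ c$, then
\begin{equation}\label{eq:basic}
\meta{\gamma''}{N}+\nu\,(h\circ c)''=II(c',c').
\end{equation}

\begin{definition}
A lower (upper) sheet is a component of $\{\nu>0\}$ (of $\{\nu<0\}$). If $U$ is a sheet, a
segment in $\Ub$ is a path $c:[0,l]\to\Ub$ such that $\varphi\circ c$ is a unit speed
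geodesic and $c((0,l))\subset U$.
\end{definition}

The reflection $t\mapsto-t$ exchanges lower and upper sheets, so we state results for lower
ones. By \eqref{eq:basic}, {\it if $II>0$ on a lower sheet, then $h$ is strictly convex
along its segments}.

Along $Z$, the projection folds $\Sigma$ onto the convex side of a strictly convex
hypersurface. We call a ball of $\man^n$ {\it convex} if any two of its points are joined by
a unique minimizing geodesic, and this geodesic stays in the ball.

\begin{proposition}\label{Pro:fold}
Suppose that $II>0$ at $p\in Z$. There are an arbitrarily small open neighborhood $W$ of
$p$, a convex ball $B$ centered at $\varphi(p)$, and a function $\rho$ on $B$ with
$d\rho\neq0$ and $\Hess\rho>0$, such that $\varphi$ maps each of $W\cap\{\nu\geq0\}$ and
$W\cap\{\nu\leq0\}$ homeomorphically onto $\{\rho\leq0\}$. Moreover, $W\cap Z$ is a
hypersurface of $\Sigma$, mapped diffeomorphically onto $\{\rho=0\}$.
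\end{proposition}

The computation is in Section \ref{Sect:Proof}. Note that $\{\rho\le0\}$ is convex, and that
the interior of each of its chords lies in $\{\rho<0\}$. In particular $p$ is in the closure
of exactly one lower sheet and one upper sheet, these are the same for nearby points of $Z$,
and their projections overlap.

The key step is the next lemma. We write $\ell(c)$ for the length of $\varphi\circ c$.

\begin{lemma}\label{Lem:key}
Let $\Sigma$ be complete, let $U$ be a lower sheet with $II>0$ on $\Ub$, and fix $x\in\Ub$.
\begin{enumerate}
\item[(i)] Given $L$ and $b$, the segments $c$ that start at $x$, have $\ell(c)\leq L$ and
end in $\{h\leq b\}$ have uniformly bounded length in $\Sigma$.
\item[(ii)] Every $y\in\Ub\setminus\{x\}$ is joined to $x$ by a segment, each interior
subarc of which minimizes $\ell$ among the nearby paths with the same endpoints.
\end{enumerate}
\end{lemma}

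\begin{proof}
Each point of $\Ub$ has arbitrarily small neighborhoods in $\Ub$ that $\varphi$ maps
homeomorphically onto a convex ball or, by Proposition \ref{Pro:fold}, onto a set
$\{\rho\le0\}$. Any two points of such a neighborhood are joined in it by a segment, which
lifts the minimizing geodesic. A path from the center that leaves the neighborhood has
$\ell$ at least the radius of the ball. Hence the infimum of $\ell$ over paths in $\Ub$
defines a distance $d$ on $\Ub$ that induces its topology.

(i) We may assume $b\geq h(x)$. Choose $\delta>0$ so that $|h-h(x)|\leq1$ on the closed
$d$-ball of radius $\delta$ about $x$. The convex function $h\circ c$ is at least $h(x)-1$ for
$s\leq\delta$, and so it is at least $h(x)-s/\delta$ for $s\geq\delta$. Thus it takes values in
$[m,b]$, where $m=h(x)-1-L/\delta$. Being convex, it has total variation at most $2(b-m)$. So
$c$ has length at most $L+2(b-m)$ in $\Sigma$.

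(ii) Take a path $c_0$ from $x$ to $y$ in $\Ub$ with $L=\ell(c_0)<\infty$, and let $b$ be the
maximum of $h$ on $c_0$. Write $r=\dist_\Sigma(x,\cdot)$. Choose $R$ larger than the bound in
(i) and than the maximum of $r$ on $c_0$. The set
$$K=\Ub\cap\{h\leq b\}\cap\{r\leq R\}$$
is compact, since $\Sigma$ is complete. By the Arzel\`a-Ascoli Theorem in $(K,d)$, there is a
path $c:[0,l]\to K$ that minimizes $\ell$ among the paths in $K$ from $x$ to
$\{y\}\cup\{r=R\}$. We parametrize it by $\ell$, so that $l\leq L$ and $r<R$ on $c([0,l))$.

Near any $s<l$, we can replace a short subarc of $c$ by the short segment with the same
endpoints. The new path is still in $K$, because $h$ is convex along segments. By minimality,
the subarc is that segment. Hence $c$ is a segment. By (i) it does not reach $\{r=R\}$, so it
ends at $y$. Finally, $h\circ c$ is strictly convex, so $c((0,l))$ lies in the open subset
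$U\cap\{h<b\}\cap\{r<R\}$ of $K$. This gives the minimizing property.
\end{proof}

\begin{lemma}\label{Lem:graph}
In the situation of Lemma \ref{Lem:key}, let $\man^n$ be simply connected and $1/4$-pinched.
Then $\varphi$ is injective on $\Ub$, and $\Ub\cap\{h\leq b\}$ is compact for all $b$.
\end{lemma}

\begin{proof}
Let $c$ be the segment from $x$ to $y\neq x$ given by (ii). Small variations of the interior
subarcs of $\varphi\circ c$ lift to $U$. So, by Bonnet,
$$\ell(c)\leq\frac{\pi}{\sqrt{\kappa^-}}<\frac{2\pi}{\sqrt{\kappa^+}}.$$
By Klingenberg, $\varphi\circ c$ is not a loop, that is, $\varphi(x)\neq\varphi(y)$. Also, (i)
with $L=\pi/\sqrt{\kappa^-}$ shows that the closed set $\Ub\cap\{h\leq b\}$ is bounded in
$\Sigma$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{Theo:main}
Let $\man^n$ be simply connected and $1/4$-pinched. Every complete, connected, locally
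strictly convex hypersurface $\Sigma$ immersed in $\man^n\times\R$ is properly embedded. Either
$\Sigma$ is homeomorphic to $\s^n$, or it is a vertical graph homeomorphic to $\R^n$ whose end
is a top end or a bottom end.
\end{theorem}

\begin{proof}
Let $T=\nabla h=\partial_t-\nu N$. Its flow is complete, since $|T|\leq1$. As $\partial_t$ is
parallel, $d\nu(T)=-II(T,T)$. Thus $T$ is transverse to $Z$, where $|T|=1$, and the backward flow
carries the closure of a lower sheet $U$ into $U$.

By Lemma \ref{Lem:graph}, $h$ attains its minimum on $\Ub$ at some point $p$. By the previous
paragraph, $p$ is a critical point and lies in $U$. It is nondegenerate, since
$\Hess h=\nu\,II$. There is no other critical point in $\Ub$, because $h$ is strictly convex
along the segments from $p$. Since the sublevel sets of $h$ in $\Ub$ are compact, the backward
flow converges to $p$, uniformly on compact subsets of $\Ub$.

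\begin{quote}
{\bf Case 1:} {\it If $Z$ is empty, then $\Sigma$ is a properly embedded graph, homeomorphic
to $\R^n$, with a top or bottom end.}
\end{quote}

After a reflection, $\Sigma$ is a lower sheet. By Lemma \ref{Lem:graph} it is a graph, and $h$ is
proper and bounded below. The only critical point of $h$ is a nondegenerate minimum, so the Morse
Lemma and the flow of $T$ identify $\Sigma$ with $\R^n$.

\begin{quote}
{\bf Case 2:} {\it If $Z$ is not empty, then $\Sigma$ is an embedded sphere.}
\end{quote}

Let $\Gamma$ be a component of $Z$, and let $U$ and $V$ be the lower and upper sheets adjacent to
it. Let $p\in U$ and $q\in V$ be their critical points. Since $h(p)\leq h\leq h(q)$ on $\Gamma$,
Lemma \ref{Lem:graph} shows that $\Gamma$ is compact.

The union $A$ of the orbits of $T$ through $\Gamma$ is open, by transversality. These orbits tend
uniformly to $p$ and $q$, so $A\cup\{p,q\}$ is compact. Therefore $A$ is open and closed in the
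connected set $\Sigma\setminus\{p,q\}$. It follows that $\Sigma=A\cup\{p,q\}=U\cup\Gamma\cup V$.
So $\Sigma$ is compact and $h$ has exactly two critical points, both nondegenerate. By Reeb's
Theorem \cite[Theorem 4.1]{M}, $\Sigma$ is homeomorphic to $\s^n$.

As $\varphi$ is injective on the compact set $\Ub=U\cup\Gamma$, the open connected set
$\varphi(U)$ is a component of $\man^n\setminus\varphi(\Gamma)$. So is $\varphi(V)$. They overlap,
so they are the same domain $\Omega$. Thus $\Ub$ and $\Vb$ are the graphs of continuous functions
$u$ and $v$ on $\overline\Omega$ that agree on $\partial\Omega=\varphi(\Gamma)$. By
\eqref{eq:basic}, $\Hess(v-u)<0$ in $\Omega$, so $v-u$ has no interior minimum. Hence $u<v$ in
$\Omega$, and $\Sigma$ is embedded.
\end{proof}

\begin{remark}\label{Rem:lens}
Simple connectivity cannot be omitted. A geodesic sphere of radius $r<\pi/2$ in $\s^3\times\R$ is
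locally strictly convex. Let $\mathbb{Z}_m$, $m\geq3$, act on $\s^3$ by translations of length
$2\pi/m$ along the Hopf fibers. If $r>\pi/m$, the image of this sphere in
$(\s^3/\mathbb{Z}_m)\times\R$ crosses itself.
\end{remark}

\section{Hadamard-Killing submersions}\label{Sect:Killing}

\subsection{On basic properties}

Let $(\m,g)$ be a complete simply connected surface of curvature $\kappa\leq0$. A
{\it Hadamard-Killing submersion} is a Riemannian submersion of a $3$-manifold $\hm$ onto $\m$ whose
fibers are the orbits of a unit Killing field $\xi$. As in \cite[Section 3.1]{ER}, the fibers are
complete lines. A global section then identifies $\hm$ with $\m\times\R$, so that $\xi=\partial_t$
and the metric is
$$g+\theta^2,\qquad\theta=dt+\omega,$$
for a $1$-form $\omega$ on $\m$. The function $\tau$ is defined by
$\camb_X\xi=\tau\,X\wedge\xi$. A {\it Killing graph} is a graph in these coordinates.

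Let $f=(\varphi,h):\Sigma\to\hm$ be a complete connected surface whose principal curvatures are
greater than $|\tau|$. We put $\nu=\meta{N}{\xi}$ and define $Z$, sheets and segments as before. For
a curve $c$ in $\Sigma$, write $\gamma=\varphi\circ c$ and $a=\theta(c')$, and let $\eta$ be the
projection of $N$ to $\m$. Splitting $c'$ into its horizontal part and $a\xi$, we find
$$II(c',c')=g(\gamma'',\eta)+\nu a'+2a\meta{\camb_{c'}\xi}{N}.$$
The last term is at most $2|\tau|\,|a|\,|\gamma'|\leq|\tau|\,|c'|^2$. Hence, when $c'\neq0$,
\begin{equation}\label{eq:Killing}
g(\gamma'',\eta)+\nu a'>0.
\end{equation}
This is the counterpart of \cite[Proposition 3.1]{EO}. It lets us return to a Riemannian product by
changing the section.

\begin{proposition}\label{Pro:section}
There is a function $F$ on $\m$ such that $f_\pm=(\varphi,h\pm F\circ\varphi)$ are complete immersions
into the Riemannian product $\m\times\R$, their angle functions have the sign of $\nu$, and the second
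fundamental form $II_\pm$ of $f_\pm$ is positive definite on $\{\pm\nu\geq0\}$.
\end{proposition}

\begin{proof}
If $r$ is the distance to a point of $\m$, then $\Hess r^2\geq2g$. So $F=\chi(r^2)$ satisfies
$\Hess F\geq|\nabla\omega|\,g$ for a convex function $\chi$ with $\chi'$ large enough.

Put $\alpha=\omega\mp dF$ and $\tilde t=t\pm F$, so that $\theta=d\tilde t+\alpha$. The covector
$$\meta{N}{\cdot}=g(\eta,\cdot)+\nu\alpha+\nu\,d\tilde t$$
annihilates $T\Sigma$. Let $\lambda>0$ be its norm in the product metric $g+d\tilde t^{\,2}$. Dividing
by $\lambda$ gives the unit normal of $f_\pm$, with angle function $\nu/\lambda$. Since
$a'=(\tilde t\circ c)''+\alpha(\gamma'')+(\nabla_{\gamma'}\alpha)(\gamma')$, formulas \eqref{eq:basic}
and \eqref{eq:Killing} give
$$\lambda\,II_\pm(c',c')=g(\gamma'',\eta)+\nu a'-\nu\,(\nabla_{\gamma'}\alpha)(\gamma')
>\nu\,(\pm\Hess F-\nabla\omega)(\gamma',\gamma').$$
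The right side is nonnegative where $\pm\nu\geq0$.

Finally, a path of finite length for $f_\pm$ has bounded projection, so $\alpha$ is bounded along it and
it has finite length for $f$. Hence $f_\pm$ is complete.
\end{proof}

\subsection{The result}

\begin{theorem}\label{Theo:Killing}
A complete connected surface $\Sigma$ immersed in a Hadamard-Killing submersion $\hm$, with principal
curvatures greater than $|\tau|$ at each point, is properly embedded and homeomorphic to $\s^2$ or
$\R^2$. If its normal is nowhere horizontal, it is a Killing graph over a convex domain.
\end{theorem}

\begin{proof}
Let $U$ be a lower sheet, and apply Lemma \ref{Lem:key} to $f_+$. All geodesics of $\m$ minimize, so
(ii) shows that $\varphi$ is an isometry of $(\Ub,d)$ onto a convex set. Then (i) shows that
\begin{equation}\label{eq:proper}
\Ub\cap\varphi^{-1}(Q)\cap\{h\leq b\}\ \text{ is compact for all compact $Q\subset\m$ and all $b$.}
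\end{equation}
Using $f_-$, the same holds for upper sheets, with $-h$ in place of $h$.

If $Z$ is empty, $\Sigma$ is a single sheet. So it is a Killing graph over a convex domain, hence a
plane, and it is proper by \eqref{eq:proper}.

Otherwise, let $\Gamma$ be a component of $Z$, with adjacent lower and upper sheets $U$ and $V$. Then
$\Ub$ and $\Vb$ are graphs of continuous functions $u$ and $v$ over convex sets. Put
$$K=\{x\in\varphi(\Ub)\cap\varphi(\Vb):\ u(x)\leq v(x)\},\qquad C=\varphi(\Gamma)\subset K.$$
Along a geodesic in $\varphi(\Ub)\cap\varphi(\Vb)$, the derivative of $v-u$ is the difference of the
functions $a$ of its two lifts. So $v-u$ is strictly concave, by \eqref{eq:Killing}. It follows that $K$
is convex, that $u<v$ in its interior, and that $K$ contains no complete geodesic.

By \eqref{eq:proper}, $u$ is bounded below and $v$ is bounded above on bounded sets. Thus both are
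bounded on bounded subsets of $K$. By \eqref{eq:proper} again, $K$ is closed and $C$ is a properly
embedded curve. So $\m\setminus C$ has two components, $D$ and $D'$. The connected sets $\varphi(U)$ and
$\varphi(V)$ miss $C$ and overlap, so they lie in the same component, say $D$. In particular
$K\subset\overline D$.

\begin{quote}
{\bf Claim:} $K=\overline D$.
\end{quote}

{\it Proof of the Claim:} Given $x\in D$, join it to a point $x'\in D'$ by a compact arc $\beta$ that
meets $C$ once, transversally. There is a closed curve $J\subset K$ that also crosses $\beta$ exactly
once. If $C$ is compact, take $J=C$. If not, exhaust $C$ by compact arcs and close each of them with its
chord. These chords eventually miss $\beta$, since otherwise they would subconverge to a complete
geodesic in $K$. So one of these closed curves serves as $J$.

The winding numbers of $J$ about $x$ and $x'$ differ. But $J$ is contractible in the convex set $K$, so
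its winding number about any point outside $K$ is zero. Since $x'\notin K$, we get $x\in K$. This proves
the Claim.

\medskip
Thus $\varphi$ maps the surfaces with boundary $\Ub$ and $\Vb$ homeomorphically onto $\overline D$, and
each has boundary $\Gamma$. So $U\cup\Gamma\cup V$ is open and closed, and equals $\Sigma$. It is
embedded because $u<v$ in $D$, and proper by \eqref{eq:proper}. By the Schoenflies Theorem, the convex
set $\overline D$ is homeomorphic to a closed disk or a closed half-plane. Its double $\Sigma$ is
therefore a sphere or a plane.
\end{proof}

\section{Proof of Proposition \ref{Pro:fold}}\label{Sect:Proof}

We may assume $h(p)=0$. Since $N(p)$ is horizontal, there are coordinates $(y,z)\in\R^{n-1}\times\R$
centered at $\varphi(p)$, orthonormal at that point, with $\partial_z=N(p)$. Near $p$, $\Sigma$ is given
by $z=\psi(y,t)$, where $\psi$ and $d\psi$ vanish at the origin. So $\varphi(y,t)=(y,\psi(y,t))$, and
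$\nu$ has the sign of $-\psi_t$. Formula \eqref{eq:basic} for the curve $y=0$ gives
$\psi_{tt}(0,0)=II(\partial_t,\partial_t)>0$.

Fix a small $\epsilon$ with $\psi_{tt}>0$ for $|y|,|t|\leq\epsilon$. For $y$ near $0$, the function
$\psi(y,\cdot)$ on $[-\epsilon,\epsilon]$ decreases strictly up to an interior point $t_0(y)$, and then
increases strictly. By the Implicit Function Theorem, $t_0$ is smooth. Put
$$\sigma(y,z)=\psi(y,t_0(y))-z.$$
Take a convex ball $B$ about $\varphi(p)$ so small that this description holds and
$z<\psi(y,\pm\epsilon)$ on $B$. Let $W=\{|y|,|t|<\epsilon\}\cap\varphi^{-1}(B)$. Then $\varphi$ maps each
of the parts $t\leq t_0(y)$ and $t\geq t_0(y)$ of $W$ homeomorphically onto $B\cap\{\sigma\leq0\}$. It
maps $W\cap Z=\{t=t_0(y)\}$ diffeomorphically onto $B\cap\{\sigma=0\}$.

At $\varphi(p)$ we have $\nabla\sigma=-N(p)$. Any nonzero $X\perp N(p)$ in $T_{\varphi(p)}\man^n$ is the
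velocity of $\gamma=\varphi\circ c$ for some curve $c$ in $Z$ through $p$. Differentiating
$\sigma\circ\gamma=0$ twice and using \eqref{eq:basic}, we get
$$\Hess\sigma(X,X)=\meta{\gamma''}{N}=II(c',c')>0.$$
Hence $\Hess\sigma+\mu\,d\sigma^2>0$ at $\varphi(p)$ for large $\mu$. After shrinking $B$, the function
$\rho=e^{\mu\sigma}-1$ has the required properties. \hfill$\Box$

\end{document}
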